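\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{conj}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Turull's conjecture at primes dividing $q-1$]
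{Turull's refinement of the Galois--McKay conjecture for groups of Lie type at primes dividing $q-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Turull conjectured that there is a McKay bijection which commutes with the $p$-adic Galois group and preserves $p$-local Schur indices and degrees modulo $p$ up to sign. We prove this for all finite reductive groups over $\mathbb{F}_q$, and for the associated almost simple groups, at every odd prime $p$ dividing $q-1$, apart from two families of factors when $p=3$. The main step is an isomorphism over $\Q_p$ between the Yokonuma--Hecke algebra and the group algebra of a torus normalizer.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, and let all characters take values in an algebraic closure $\overline{\Q}_p$ of $\Q_p$. Let $A$ be a finite group and let $\chi\in\Irr(A)$. The simple component of $\Q_pA$ belonging to $\chi$ has as its center the field of values $\Q_p(\chi)$, and its index is the $p$-local Schur index $m_p(\chi)$. We write $\Irr_{p'}(A)$ for the set of irreducible characters of degree prime to $p$. In 2008 A.~Turull \cite{T1} strengthened the refinements of the McKay conjecture due to Isaacs and Navarro \cite{IN} and to Navarro \cite{N}. The block-free form of his statement is the following.

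\begin{conj}[Turull]
Let $A$ be a finite group and $P\in\Syl_p(A)$. There is a bijection $\Omega:\Irr_{p'}(A)\to\Irr_{p'}(\bN_A(P))$ which commutes with $\Gal(\overline{\Q}_p/\Q_p)$ and satisfies
$$
m_p(\Omega(\chi))=m_p(\chi),\qquad \Omega(\chi)(1)\equiv\pm\chi(1)\pmod p .
$$
\end{conj}

The existence of a bijection is now a theorem of Cabanes and Sp\"ath \cite{CS}. The existence of a Galois-equivariant one is the Galois--McKay conjecture, which was reduced to simple groups in \cite{NSV}. It holds for $p=2$ by \cite{RS}. The verification of its inductive condition for $\operatorname{PSL}_2(q)$ was completed by Tapp \cite{Ta}; for type $C$ see \cite{R}.

Less is known about Schur indices. Turull proved his conjecture for $p$-solvable groups, for sporadic groups and for blocks of cyclic defect \cite{T1,T2}. Farmar and Taylor \cite{FT} recently proved it for all finite reductive groups at the defining prime, and they point out that for $p=2$ it follows from \cite{RS}. Here we treat a family of non-defining primes, in all ranks and with automorphisms.

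Let $\bG$ be a simply connected semisimple group with a Frobenius endomorphism $F$ defining an $\mathbb{F}_q$-structure, and put $G=\bG^F$. We call $(G,p)$ \textbf{exceptional} if $p=3$ and $G$ has a direct factor $\SL_3(q')$ or $G_2(q')$ with $q'\equiv4,7\pmod 9$.

\begin{thmA}
Let $p$ be an odd prime dividing $q-1$, and assume that $(G,p)$ is not exceptional. Then Turull's conjecture holds at $p$ for the following groups $A$.
\begin{itemize}
\item[(i)] The group of $\mathbb{F}_q$-points of any connected reductive group whose derived subgroup has simply connected cover $(\bG,F)$.
\item[(ii)] Any finite group with a quasisimple normal subgroup $X$ such that $X$ is a central quotient of $G$ and $A/X$ is $p$-solvable. This includes every almost simple group with socle $G/\bZ(G)$.
\end{itemize}
\end{thmA}

We do not compute any field of values or Schur index of $A$. Instead we compare two algebras over $\Q_p$. In the next statement $U$ is the unipotent radical of a Borel subgroup and $M$ is the normalizer of a maximally split torus. The precise setup is in \S\ref{setup}.

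\begin{thmB}
Let $p$ be an odd prime dividing $q-1$, let $A$, $U$, $M$ be as in \S\ref{setup}, and put $e=|U|^{-1}\sum_{u\in U}u$. Then there is an isomorphism of $\Q_p$-algebras
$$
e\,\Q_pA\,e\cong \Q_pM
$$
such that the induced bijection $\chi\mapsto\psi$ from $\{\chi\in\Irr(A):\chi(e)\neq0\}$ to $\Irr(M)$ satisfies $\chi(1)/\psi(1)\in1+p\Z_p$. This bijection is Galois-equivariant over $\Q_p$ and preserves Hasse invariants.
\end{thmB}

When $p$ divides the order of the Weyl group, $M$ need not be $p$-solvable. To pass from $M$ to a Sylow normalizer we use the following result.

\begin{thmC}
Let $p$ be odd. Let $D$ be a finite group with a normal subgroup $R$ which is a Weyl group. Assume that $D$ permutes the reflections of $R$ and that $D/R$ is $p$-solvable. Then Turull's conjecture holds for $D$ at $p$.
\end{thmC}

The proof of Theorem B is a rational version of the description of principal series algebras by Yokonuma \cite{Y}, Howlett--Kilmoyer \cite{HK} and Howlett--Lehrer \cite{HL}, combined with Lusztig's isomorphism \cite{L}. The comparison with torus normalizers in the McKay problem goes back to Malle \cite{Ma}. Harish-Chandra theory was used for it by Malle and Sp\"ath \cite{MS}, and the Galois action on Harish-Chandra series was studied by Schaeffer Fry \cite{SF}. What we add is control of the division algebras, together with the fields and the degrees.

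We do not prove Turull's conjecture, or the Galois--McKay conjecture, for arbitrary finite groups. For groups of Lie type our method does not reach the odd primes not dividing $q(q-1)$.

\section{General results}

From now on $p$ is odd and $K=\Q_p$.

\subsection{Types of characters.}
The \textbf{type} of $\chi\in\Irr(A)$ is the triple consisting of $K(\chi)$, $m_p(\chi)$, and the class of $|A|/\chi(1)$ in $K^\times/\pm(1+p\Z_p)$. A $K$-linear Morita equivalence preserves the first two entries. Let $\cT(A)$ be the multiset of types of the characters in $\Irr_{p'}(A)$.

Types are constant on orbits of $\Gal(\overline{\Q}_p/K)$, and the field $K(\chi)$ determines the stabilizer of $\chi$. Also $|A:\bN_A(P)|\equiv1\pmod p$. Hence Turull's conjecture for $A$ is equivalent to
$$
\cT(A)=\cT(\bN_A(P)).
$$
We will use two known results.

\begin{teo}\label{known}
Let $A$ be a finite group and $P\in\Syl_p(A)$.
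\begin{itemize}
\item[(a)] {\rm(Cabanes--Sp\"ath \cite{CS})} $|\Irr_{p'}(A)|=|\Irr_{p'}(\bN_A(P))|$.
\item[(b)] {\rm(Turull \cite{T2})} If $A$ is $p$-solvable, then $\cT(A)=\cT(\bN_A(P))$.
\end{itemize}
\end{teo}

\subsection{Abelian normal subgroups.}\label{abelian}
Let $V$ be an abelian normal subgroup of a finite group $M$. We call $Y\leq V$ \textbf{cocyclic} if $V/Y$ is cyclic. For such $Y$, let $\eps_Y\in\Q V$ be the sum of the primitive idempotents of the characters of $V$ with kernel $Y$, and put $M_Y=\bN_M(Y)$. The $\eps_Y$ are orthogonal, have sum $1$, and are permuted by $M$. Therefore
\begin{equation}\label{clifford}
KM\cong\prod_Y\operatorname{Mat}_{|M:M_Y|}(KM_Y\eps_Y),
\end{equation}
where $Y$ runs over the cocyclic subgroups up to $M$-conjugacy. The corresponding bijection of characters is induction, and it preserves types.

\begin{lem}\label{reduce}
Suppose that Turull's conjecture holds for $M_Y/Y'$ whenever $Y$ is cocyclic and $Y\leq Y'\leq V$. Then it holds for $M$.
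\end{lem}

\begin{proof}
Note that $Y'$ is normal in $M_Y$, because $V/Y$ is cyclic. For $V\leq D\leq M_Y$, let $\cT(D|Y)$ be the multiset of types of the $\chi\in\Irr_{p'}(D)$ with $\chi(\eps_Y)\neq0$.

Fix $P\in\Syl_p(M)$ and put $M^*=V\bN_M(P)$, a $p$-solvable group. Let $\mathcal{Y}$ be a set of representatives for the $\bN_M(P)$-classes of $P$-invariant cocyclic subgroups. By Sylow's theorem, $\mathcal{Y}$ represents the $M$-classes of length prime to $p$, and also the $M^*$-classes of length prime to $p$. So \eqref{clifford} gives
$$
\cT(M)=\sum_{Y\in\mathcal{Y}}\cT(M_Y|Y),\qquad
\cT(M^*)=\sum_{Y\in\mathcal{Y}}\cT(M^*_Y|Y),
$$
where $M^*_Y=V\bN_{M_Y}(P)$.

Let $Y\in\mathcal{Y}$ and $Y\leq Y'\leq V$. The groups $M_Y/Y'$ and $M^*_Y/Y'$ share a Sylow normalizer. Both satisfy the conjecture, so they have the same multiset $\cT$. After inflation this reads
$$
\sum_{Y'\leq Y''\leq V}\cT(M_Y|Y'')=\sum_{Y'\leq Y''\leq V}\cT(M^*_Y|Y'').
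$$
Downward induction on $Y'$ yields $\cT(M_Y|Y)=\cT(M^*_Y|Y)$. Hence $\cT(M)=\cT(M^*)$, which equals $\cT(\bN_M(P))$ by Theorem \ref{known}(b).
\end{proof}

\subsection{Iwahori--Hecke algebras over $\Q_p$.}
Let $q\equiv1\pmod p$, and let $v$ be the square root of $q$ in $1+p\Z_p$. The square root of $q^k$ will always mean $v^k$.

Let $(R,S_R)$ be a Weyl group with a set of simple reflections. Let $L:S_R\to\Z_{>0}$ take equal values on conjugate reflections. We write $\cH(R,L)$ for the Iwahori--Hecke algebra over $K$, with standard basis $(T_w)_{w\in R}$ and quadratic relations
$$
T_s^2=1+(v^{L(s)}-v^{-L(s)})T_s\qquad(s\in S_R).
$$
Let $\tau_{\cH}$ be the linear form given by the coefficient of $T_1$. For a finite group $D$, let $\tau_D$ be the coefficient of the identity on $KD$.

\begin{lem}\label{hecke}
There is an isomorphism of $K$-algebras $\Theta:\cH(R,L)\to KR$ which commutes with all automorphisms of $(R,S_R,L)$. Moreover $\tau_{\cH}(h)=\tau_R(b\,\Theta(h))$ for a central element $b\in KR$ which is fixed by these automorphisms and has all its eigenvalues in $1+p\Z_p$.
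\end{lem}

\begin{proof}
The generic algebra, with $v$ replaced by an indeterminate $x$, is split semisimple over $\Q(x)$, and $\Q R$ is split. The Schur elements $c_\varphi$, for $\varphi\in\Irr(R)$, are Laurent polynomials over $\Q$. Their nonzero roots are roots of unity, and $c_\varphi(1)=|R|/\varphi(1)$. For all this see \cite[Chapters 6--11]{GP}.

If $\zeta\neq1$ is a root of unity, then $|1-\zeta|_p\geq|p|_p^{1/(p-1)}>|p|_p$, since $p$ is odd. So $(v-\zeta)/(1-\zeta)$ is congruent to $1$ modulo the maximal ideal. It follows that
\begin{equation}\label{schur}
c_\varphi(v)/c_\varphi(1)\in1+p\Z_p .
\end{equation}
In particular no Schur element vanishes at $v$. The generic irreducible representations therefore specialize to pairwise non-isomorphic absolutely irreducible representations over $K$. Thus $\cH(R,L)\cong KR$.

Suppose that $R$ is irreducible. If $(R,S_R,L)$ has no nontrivial automorphism, let $\Theta$ be any isomorphism. Otherwise $L$ is constant. For equal parameters Lusztig \cite[Theorem 3.1]{L} constructs a homomorphism from the generic algebra to $\Q[x,x^{-1}]R$ which becomes an isomorphism at every semisimple specialization. It is defined canonically from the Kazhdan--Lusztig basis, so it commutes with diagram automorphisms. We let $\Theta$ be its specialization.

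For general $R$, make one such choice for each isomorphism class of weighted irreducible components, and take the tensor product.

Finally, $\tau_{\cH}$ is the sum of the irreducible characters of $\cH(R,L)$ with weights $c_\varphi(v)^{-1}$, while $\tau_R=\sum_\varphi c_\varphi(1)^{-1}\varphi$. Since $\Theta$ preserves the dimensions of simple modules, \eqref{schur} gives the element $b$. It is invariant because $\tau_{\cH}$, $\tau_R$ and $\Theta$ are.
\end{proof}

\subsection{Some facts about groups of Lie type.}\label{setup}
We keep the following setup for the rest of the paper.

\smallskip
\noindent\textbf{Setup.} We have $q\equiv1\pmod p$, $G=\bG^F$ is as in the introduction, and $X=G/Z$ with $Z\leq\bZ(\bG)^F$. Fix an $F$-stable maximal torus $\bT$ in an $F$-stable Borel subgroup of $\bG$. This gives a split $BN$-pair $(B,N)$ of $X$, with $B=UT$, $T=B\cap N$ and Weyl group $W=N/T$. Let $A$ be a finite group containing $X$ as a normal subgroup, such that
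$$
A=XH,\qquad\text{where } H=\bN_A(B)\cap\bN_A(N).
$$
Put $M=NH$.
\smallskip

Both cases of Theorem A are of this form, with $A/X$ being $p$-solvable. In case (i), $X$ is the image of $G$, and $A$ is the product of $X$ and the rational points of a maximally split torus. In case (ii), every automorphism of $X/\bZ(X)$ is a product of inner, diagonal, field and graph automorphisms \cite[Theorem 2.5.1]{GLS}.

An element of $H\cap X$ lies in $B$ and normalizes the opposite Borel subgroup. So $H\cap X=T$, and $M/T=W\rtimes H/T$. Let $\Phi\supset\Phi^+$ be the root system of the Coxeter group $W$ in its geometric representation, with root subgroups $U_\alpha$. The group $M$ acts on $\Phi$, with $mU_\alpha m^{-1}=U_{m\alpha}$, and $H$ is the stabilizer of $\Phi^+$. We let $\ell(m)$ be the number of positive roots made negative by $m$.

For $\alpha\in\Phi$, the group $\langle U_\alpha,U_{-\alpha}\rangle$ is the image of a subgroup $\SL_2(q_\alpha)$ or $\SU_3(q_\alpha)$ of $G$, where $q_\alpha$ is a power of $q$. In both cases $X_\alpha=\langle\bZ(U_\alpha),\bZ(U_{-\alpha})\rangle$ is the image of a subgroup $\SL_2(q_\alpha)$. Put
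$$
T_\alpha=T\cap X_\alpha,\qquad \widehat T_\alpha=T\cap\langle U_\alpha,U_{-\alpha}\rangle ,
$$
and choose $n_\alpha\in(N\cap X_\alpha)\setminus T$. This element is unique modulo $T_\alpha$, and it maps to the reflection $s_\alpha\in W$.

We use the notation of \S\ref{abelian} with $V=T$. For a cocyclic $Y\leq T$ put
$$
\Phi_Y=\{\alpha\in\Phi:T_\alpha\leq Y\},\qquad\Phi_Y^+=\Phi_Y\cap\Phi^+,
$$
and let $C_Y$ be the stabilizer of $\Phi^+_Y$ in $M_Y$.

\begin{lem}\label{stab}
The cosets $n_\alpha Y$, for $\alpha\in\Phi_Y$, are permuted by $M_Y$. They generate a normal subgroup $R_Y$ of $M_Y/Y$ which centralizes $T/Y$ and maps isomorphically onto the reflection subgroup $W(\Phi_Y)$ of $W$. We have
$$
M_Y/Y=R_Y\rtimes C_Y/Y .
$$
If $A/X$ is $p$-solvable, then so is $C_Y$.
\end{lem}

\begin{proof}
Let $\alpha\in\Phi_Y$. Since $[T,n_\alpha]\leq T\cap X_\alpha\leq Y$, the element $n_\alpha$ lies in $M_Y$ and centralizes $T/Y$. The coset $r_\alpha=n_\alpha Y$ depends only on $\pm\alpha$. It satisfies $r_\alpha^2=1$ and $mr_\alpha m^{-1}=r_{m\alpha}$ for $m\in M_Y$.

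Thus $\Phi_Y$ is a root subsystem, and $r_\alpha r_\beta r_\alpha=r_{s_\alpha\beta}$. These relations imply the Coxeter relations, so $R_Y$ is a quotient of $W(\Phi_Y)$. It also maps onto $W(\Phi_Y)$, so the two groups are isomorphic. The semidirect decomposition holds because $W(\Phi_Y)$ permutes the positive systems of $\Phi_Y$ simply transitively.

For the last assertion, $C_Y/(C_Y\cap N)$ embeds in $A/X$. So it is enough to show that $\bN_W(Y)/W(\Phi_Y)$ is solvable. Let $\theta\in\Irr(T)$ have kernel $Y$. The group $\bN_W(Y)/W_\theta$ embeds in the automorphism group of the cyclic group $T/Y$, so it is abelian. That $W_\theta/W(\Phi_Y)$ is abelian is well known, and we recall why.

Lift $\theta$ to a character $\tilde\theta$ of the cocharacter lattice of $\bT$, by means of the norm map onto $\bT^F$. The absolute roots $a$ with $\tilde\theta(a^\vee)=1$ form an $F$-stable subsystem $\Psi$. The stabilizer of $\tilde\theta$ in the absolute Weyl group is abelian modulo $W(\Psi)$, as this quotient is the component group of a semisimple centralizer in the dual group \cite[\S9]{St}. So $W_\theta/W(\Psi)^F$ is abelian.

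For $\alpha\in\Phi$, let $J_\alpha$ be the $F$-orbit of absolute roots belonging to $\bZ(U_\alpha)$. Then $s_\alpha$ is the product of the reflections in $J_\alpha$, and $J_\alpha\subseteq\Psi$ if and only if $\alpha\in\Phi_Y$. If $\Psi$ contains any absolute root belonging to $U_\alpha$, then it contains $J_\alpha$, because $\Psi^\vee$ is closed. Now $W(\Psi)^F$ is generated by the longest elements of the $F$-orbits of simple roots of $\Psi$. Each of these is therefore some $s_\alpha$ with $\alpha\in\Phi_Y$. Hence $W(\Psi)^F=W(\Phi_Y)$.
\end{proof}

\begin{lem}\label{sylow}
If $(G,p)$ is not exceptional, then $\bN_A(P)\leq M$ for some $P\in\Syl_p(A)$.
\end{lem}

\begin{proof}
For $p\mid q-1$ odd and $(G,p)$ not exceptional, the normalizer in $G$ of a maximal split torus of $\bG$ contains a Sylow $p$-normalizer of $G$. This is \cite[Theorem 5.14]{Ma}, applied to each factor of $G$. The normalizer of this torus is $\bN_G(\bT)$. So $\bN_X(Q)\leq N$ for some $Q\in\Syl_p(X)$.

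The Frattini argument gives $M=N\bN_M(Q)$, and hence $\bN_A(Q)=\bN_X(Q)\bN_M(Q)\leq M$. Now take $P\in\Syl_p(A)$ with $P\cap X=Q$.
\end{proof}

\section{Extensions of Weyl groups}

We first deal with the irreducible Weyl groups to which Theorem C will be reduced.

\begin{lem}\label{weyl}
Let $R$ be one of $S_n$ $(n\geq5)$, $W(E_6)$, $W(E_7)$, $W(E_8)$. Let $Q\in\Syl_p(R)$ and $R_0=\bN_R(Q)$. Then all characters in $\Irr_{p'}(R)$ and $\Irr_{p'}(R_0)$ are afforded by representations over $K$. Moreover, there is a bijection $\varphi\mapsto\varphi_0$ between these sets such that $\varphi_0(1)\equiv\pm\varphi(1)\pmod p$, and $\varphi$, $\varphi_0$ lie over the same character of $\bZ(R)$.
\end{lem}

\begin{proof}
Call a group split if $K$ is a splitting field for it. Weyl groups are split. So is $\AGL_1(p)$, because $K$ contains the $(p-1)$-st roots of unity. Direct products of split groups are split, and so are their wreath products with symmetric groups.

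We have $\Irr_{p'}(R_0)=\Irr(\bar R_0)$, where $\bar R_0=R_0/[Q,Q]$. We must show that $\bar R_0$ is split. Since $|\bZ(R)|\leq2$, it then suffices to prove the degree congruence for $R$ and for $R/\bZ(R)$. We may assume that $Q\neq1$.

$(a)$ Let $R=S_n$, and let $n=\sum a_ip^i$ be the $p$-adic expansion of $n$. Then
$$
\bar R_0\cong S_{a_0}\times\prod_{i\geq1}\AGL_1(p)^i\wr S_{a_i}
$$
is split. The degree congruence is a theorem of Fong \cite{Fo}.

$(b)$ Let $R$ be of type $E$ and $p=3$. The congruence is then Theorem \ref{known}(a). For $W(E_6)\cong\SO_5(3)$ the group $R_0$ is a Borel subgroup, and $\bar R_0\cong S_3^2$.

In type $E_7$ the fixed space of $Q$ is a line, with stabilizer $W(E_6)\times\langle-1\rangle$. So $\bar R_0\cong S_3^2\times C_2$. In type $E_8$ we may take $Q\leq W(A_2)\times W(E_6)$. The fixed space of $[Q,Q]$ is the plane spanned by $A_2$, with stabilizer $W(A_2)\times W(E_6)\times\langle-1\rangle$. So $\bar R_0\cong S_3^3\times C_2$.

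$(c)$ Let $R$ be of type $E$ and $|Q|=p$. The congruence for cyclic Sylow subgroups is proved in \cite[\S2]{IN}. The pointwise stabilizer of the fixed space of $Q$ is a parabolic subgroup $S_p$, which is normalized by $R_0$. By \cite{Ho} we have $\bN_R(S_p)=S_p\times E$, where
$$
E=C_2,\quad S_3\times C_2,\quad C_2,\quad C_2\times C_2
$$
in the cases $(E_6,5)$, $(E_7,5)$, $(E_7,7)$, $(E_8,7)$ respectively. So $R_0=\AGL_1(p)\times E$ is split.

$(d)$ It remains to consider $R=W(E_8)$ and $p=5$. Here $Q\leq W(A_4)\times W(A_4)$. Exactly two subgroups of order $5$ in $Q$ fix a nonzero vector, so $R_0$ stabilizes the sublattice $A_4\oplus A_4$. The automorphism group of this sublattice is $(S_5\times S_5)\rtimes(\{\pm1\}\wr C_2)$. The $E_8$ lattice corresponds to the subgroup generated by $(1,2)$ in the discriminant group $(\Z/5)^2$, and the stabilizer of this subgroup in $\{\pm1\}\wr C_2$ is generated by $c:(x,y)\mapsto(y,-x)$. Hence
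$$
R_0=(\AGL_1(5)\times\AGL_1(5))\rtimes\langle c\rangle ,
$$
where $c$ interchanges the two factors and $c^2=-1$.

The characters of $R_0$ trivial on $-1$ are those of $\AGL_1(5)\wr C_2$. Ten of them have degree $\equiv\pm1$ and ten have degree $\equiv\pm2\pmod5$. The remaining characters are their twists by the linear character $c\mapsto\sqrt{-1}\in\Q_5$. So $R_0$ is split.

The $5'$-degrees of $W(E_8)$ are as follows, with exponents denoting multiplicities; see the tables in \cite{GP}.
$$
\begin{array}{c|l|l}
 & \equiv\pm1\pmod 5 & \equiv\pm2\pmod 5\\ \hline
-1\in\ker\varphi & 1^2,\,84^2,\,1134,\,1344^2,\,4096^2,\,4536 & 28^2,\,168,\,567^2,\,972^2,\,2268^2,\,2688\\
-1\notin\ker\varphi & 56^2,\,1296^2,\,1344,\,2016,\,4096^2,\,4536^2 & 8^2,\,112^2,\,448^3,\,1008^2,\,7168
\end{array}
$$
Each of the four entries lists ten characters, as required.
\end{proof}

\begin{proof}[Proof of Theorem C]
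The group $D$ permutes the irreducible components of $R$. The hypotheses remain true if we delete the solvable components from $R$. So we may assume that every component is $S_n$, $W(B_n)$ or $W(D_n)$ with $n\geq5$, or is of type $E$.

\smallskip
\noindent\underline{Step 1:} We may assume that no component is of type $B$ or $D$.

Let $V$ be the product of the groups of sign changes of the components of types $B$ and $D$. It is the largest normal $2$-subgroup of the product of these components, so it is an abelian normal subgroup of $D$. Let $Y\leq V$ be cocyclic, so that $|V:Y|\leq2$. Let $R_1$ be generated by the reflections $s\in R\setminus V$ with $[V,s]\leq Y$. These reflections are permuted by $D_Y=\bN_D(Y)$, and $R_1$ contains all components of types $A$ and $E$.

In a component of type $B_n$ or $D_n$, let $\delta_{ij}$ change the signs of coordinates $i$ and $j$. The reflections in the roots $e_i\pm e_j$ have $[V,s]=\langle\delta_{ij}\rangle$. The condition $\delta_{ij}\in Y$ defines an equivalence relation on $\{1,\dots,n\}$ with at most two classes, of sizes $a$ and $b$ say. The component therefore contributes a factor $W(D_a)\times W(D_b)$ to $R_1$, and $R_1\cap V\leq Y$.

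It follows that, for $Y\leq Y'\leq V$, the image of $R_1$ in $D_Y/Y'$ is a Weyl group in which this factor has become $S_a\times S_b$. Its reflections are permuted by $D_Y$. Moreover $R\cap D_Y$ preserves each of the equivalence relations, so $(R\cap D_Y)/R_1V$ is a $2$-group. Thus $D_Y/Y'$ satisfies the hypotheses of the theorem with no components of type $B$ or $D$. Step 1 now follows from Lemma \ref{reduce}.

\smallskip
\noindent\underline{Step 2:} Conclusion.

After deleting solvable components again, we have $R=\prod_tR_t^{m_t}$, where the $R_t$ are distinct groups from Lemma \ref{weyl}. Every automorphism of $R_t$ which preserves the reflections is inner. So the group $\Gamma=\prod_tR_t\wr S_{m_t}$ induces all the automorphisms of $R$ that $D$ does. Its centralizer of $R$ is $\bZ(R)$.

Choose $Q_t\in\Syl_p(R_t)$ and put $Q=\prod_tQ_t^{m_t}$. Let $R_0$, $\Gamma_0$, $D_0$ be the normalizers of $Q$ in $R$, $\Gamma$, $D$. Then $D=RD_0$ and $R\cap D_0=R_0$. Conjugation on $R$ defines a homomorphism $D_0\to\Gamma_0/\bZ(R)$.

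Let $f\in KR$ and $f_0\in KR_0$ be the sums of the central idempotents of the $p'$-degree characters. For each $t$, Lemma \ref{weyl} allows us to form over $K$ the bimodule
$$
\cV_t=\bigoplus_{\varphi\in\Irr_{p'}(R_t)}V_\varphi\otimes V_{\varphi_0}^*,
$$
where $V_\varphi$ affords $\varphi$. Then $\cV=\bigotimes_t\cV_t^{\otimes m_t}$ induces a Morita equivalence between $KRf$ and $KR_0f_0$.

Let $\Gamma_0$ act on $\cV$, with $r\in R_0$ acting by $x\mapsto rxr^{-1}$ and the symmetric groups permuting the tensor factors. This action is compatible with conjugation on $R$ and $R_0$. The center $\bZ(R)$ acts trivially, because $\varphi$ and $\varphi_0$ have the same central character. So $D_0$ acts on $\cV$.

We now lift the equivalence in the standard way (compare \cite{Mar}). If $E$ is a $KD_0f_0$-module, let $R$ act on $\cV\otimes_{KR_0}E$ through the first factor, and let $D_0$ act diagonally. The two actions agree on $R_0$, so we obtain a $KDf$-module. The same construction with $\cV^*$ gives an inverse functor. Thus $KDf$ and $KD_0f_0$ are Morita equivalent over $K$, compatibly with restriction to $R$ and $R_0$.

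Suppose that $\chi\in\Irr(D)$ lies over $\varphi\in\Irr_{p'}(R)$ and corresponds to $\chi_0$. Then $\chi_0$ lies over $\varphi_0$, and $\chi(1)/\varphi(1)=\chi_0(1)/\varphi_0(1)$. Hence $\chi_0(1)\equiv\pm\chi(1)\pmod p$. Every $p'$-degree character of $D$ or $D_0$ lies over a $p'$-degree character of $R$ or $R_0$, and $|D:D_0|\equiv1\pmod p$. Therefore $\cT(D)=\cT(D_0)$.

Finally, $D_0$ is $p$-solvable and contains a Sylow $p$-normalizer of $D$. Theorem \ref{known}(b) completes the proof.
\end{proof}

\section{The principal series and Turull's conjecture}

We work in the setup of \S\ref{setup}, with $e=|U|^{-1}\sum_{u\in U}u$. By the Bruhat decomposition, $M$ is a set of representatives for the double cosets $U\backslash A/U$. So there is a linear isomorphism
$$
t:KM\to eKAe,\qquad t(m)=|U:U\cap mUm^{-1}|^{1/2}\,eme\quad(m\in M).
$$
If $\ell(mm')=\ell(m)+\ell(m')$, then $mUm'\subseteq Umm'U$ and the indices multiply. Thus
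\begin{equation}\label{add}
t(m)t(m')=t(mm')\qquad\text{if }\ell(mm')=\ell(m)+\ell(m').
\end{equation}
In particular this holds if $m$ or $m'$ lies in $H$.

For $\alpha\in\Phi$ and $1\neq u\in U_{-\alpha}$, let $n(u)\in n_\alpha\widehat T_\alpha$ be defined by $u\in U_\alpha n(u)U_\alpha$. Put
$$
z_\alpha=|U_\alpha|^{-1/2}\sum_{1\neq u\in U_{-\alpha}}n(u)\in KN .
$$
If $\alpha$ is simple, then $en_\alpha en_\alpha^{-1}e=|U_\alpha|^{-1}\sum_{u\in U_{-\alpha}}eue$. This gives
\begin{equation}\label{quad}
t(n_\alpha)t(n_\alpha^{-1})=e+t(z_\alpha).
\end{equation}
Since $t(z_\alpha)\in t(n_\alpha)t(KT)$, the element $t(n_\alpha)$ is a unit of $eKAe$. By \eqref{add}, so is every $t(m)$.

We compute $z_\alpha$. In $\SL_2(q_\alpha)$, the element $n(u)$ runs once over the antidiagonal matrices. In $\SU_3(q_\alpha)$, the elements $u\neq1$ are given by pairs $(a,b)$ in $\mathbb{F}_{q_\alpha^2}$ with $b+b^{q_\alpha}=-a^{q_\alpha+1}$ and $b\neq0$, and $n(u)$ is the antidiagonal matrix with corner entry $b$. So each antidiagonal matrix occurs $q_\alpha+1$ times, except for those in the subgroup $\SL_2(q_\alpha)$, which occur once.

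Let $e_\alpha$ and $\hat e_\alpha$ be the averaging idempotents of $T_\alpha$ and $\widehat T_\alpha$. In both cases we obtain
\begin{equation}\label{z}
z_\alpha=\bigl(|U_\alpha|^{1/2}-|U_\alpha|^{-1/2}\bigr)\,n_\alpha\hat e_\alpha-\bigl(q_\alpha^{1/2}-q_\alpha^{-1/2}\bigr)\,n_\alpha(e_\alpha-\hat e_\alpha).
\end{equation}
Note that $z_{-\alpha}=z_\alpha$, and that $mz_\alpha m^{-1}=z_{m\alpha}$ for $m\in M$.

Let $Y\leq T$ be cocyclic and write $\eps=\eps_Y$. By \eqref{z} we have $z_\alpha\eps=0$ if $\alpha\notin\Phi_Y$. For $\alpha\in\Phi_Y$ we have
\begin{equation}\label{ze}
z_\alpha\eps=\eta(\alpha)\bigl(v^{L(\alpha)}-v^{-L(\alpha)}\bigr)n_\alpha\eps,
\qquad
\bigl(\eta(\alpha),q^{L(\alpha)}\bigr)=
\begin{cases}(1,|U_\alpha|)&\text{if }\widehat T_\alpha\leq Y,\\ (-1,q_\alpha)&\text{otherwise.}\end{cases}
\end{equation}
Both $\eta$ and $L$ are constant on $M_Y$-orbits. They define a linear character $\eta$ of $R_Y$ and a weight function $L$ on its simple reflections, and $C_Y$ preserves both.

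\begin{lem}\label{mult}
Let $m,m'\in M$. Suppose that there is no $\beta\in\Phi_Y^+$ with $m'\beta<0$ and $mm'\beta>0$. Then $t(m)t(m'\eps)=t(mm'\eps)$.
\end{lem}

\begin{proof}
For $m\in H$ this is \eqref{add}. Next let $m=n_\alpha$ with $\alpha$ simple. If $m'^{-1}\alpha>0$, then \eqref{add} applies again. Otherwise put $\beta=-m'^{-1}\alpha>0$. We have $t(m')=t(n_\alpha^{-1})t(n_\alpha m')$, so \eqref{quad} gives
$$
t(n_\alpha)t(m'\eps)=t(n_\alpha m'\eps)+t(z_\alpha n_\alpha m'\eps)=t(n_\alpha m'\eps)+t(n_\alpha m'z_\beta\eps).
$$
Since $m'\beta=-\alpha$ and $mm'\beta=\alpha$, the hypothesis forces $\beta\notin\Phi_Y$. So the last term vanishes.

In general we use induction on $\ell(m)$. Write $m=m_1n_\alpha$ with $\alpha$ simple and $m_1\alpha>0$, so that $t(m)=t(m_1)t(n_\alpha)$. It suffices to check the hypothesis for the pairs $(n_\alpha,m')$ and $(m_1,n_\alpha m')$. Let $\beta\in\Phi^+_Y$.

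Suppose that $m'\beta<0$ and $n_\alpha m'\beta>0$. Then $m'\beta=-\alpha$, so $mm'\beta=m_1\alpha>0$, against the hypothesis. Suppose that $n_\alpha m'\beta<0$ and $mm'\beta>0$. Then $m'\beta>0$ by hypothesis, so $m'\beta=\alpha$ and $mm'\beta=-m_1\alpha<0$. This is again a contradiction.
\end{proof}

Let $\tau$ be the restriction of $|U|\tau_A$ to $eKAe$. Then $\tau\circ t=\tau_M$.

\begin{teo}\label{corner}
There is an isomorphism of $K$-algebras $\Xi:t(\eps)\,eKAe\,t(\eps)\to KM_Y\eps$ such that $\tau(x)=\tau_{M_Y}(b\,\Xi(x))$, where $b$ is a central element of $KM_Y\eps$ with all its eigenvalues in $1+p\Z_p$.
\end{teo}

\begin{proof}
Write $R=R_Y$ and $C=C_Y$. The algebra on the left is $t(\eps KM\eps)=t(KM_Y\eps)$. By Lemma \ref{stab},
$$
KM_Y\eps=KR\otimes KC\eps
$$
is the skew product for the action of $C$ on $R$ by diagram automorphisms. The subgroup $T$ acts trivially here. We form the skew product $\cH(R,L)\otimes KC\eps$ in the same way.

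For $w\in R$ put $y_w=\eta(w)w\eps\in KM_Y\eps$. We claim that the linear bijection
\begin{equation}\label{map}
\cH(R,L)\otimes KC\eps\longrightarrow t(KM_Y\eps),\qquad T_w\otimes a\longmapsto t(y_wa),
\end{equation}
is an algebra isomorphism.

Since $C$ preserves $\Phi^+_Y$, Lemma \ref{mult} gives
$$
t(c\eps)t(m\eps)=t(cm\eps),\qquad t(m\eps)t(c\eps)=t(mc\eps)\qquad(c\in C,\ m\in M_Y).
$$
It also gives $t(y_w)t(y_{w'})=t(y_{ww'})$ whenever the lengths of $w$ and $w'$ add in the Coxeter group $R$. So only the quadratic relations remain to be checked.

Let $\beta$ be a simple root of $\Phi^+_Y$, and put $y=\eta(\beta)n_\beta\eps$. The dominant chamber of $\Phi_Y$ is a union of chambers of $\Phi$, and one of these has the hyperplane of $\beta$ as a wall. Hence there is $x\in N$ such that $x\Phi^+_Y\subseteq\Phi^+$ and $\alpha=x\beta$ is simple in $\Phi$. Put
$$
\eps'=x\eps x^{-1},\qquad y'=xyx^{-1}=\eta(\beta)n_\alpha\eps' .
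$$
We have $n_\alpha\eps'=n_\alpha^{-1}\eps'=\eps'n_\alpha$. So \eqref{quad} and \eqref{ze} give
$$
t(y')^2=t(n_\alpha)t(n_\alpha^{-1})t(\eps')=t(\eps')+\bigl(v^{L(\beta)}-v^{-L(\beta)}\bigr)t(y').
$$
Because $x$ preserves the sign of every root of $\Phi_Y$, two more applications of Lemma \ref{mult} give
$$
t(y')t(x)=t(y')t(x\eps)=t(y'x)=t(xy)=t(x)t(y).
$$
Also $t(\eps')t(x)=t(x)t(\eps)$. Conjugating by the unit $t(x)$, we obtain the quadratic relation for $t(y)$. This proves the claim.

Under \eqref{map}, the form $\tau$ corresponds to $\tau_{\cH}\otimes\tau_C$. Let $\Theta$ and $b$ be as in Lemma \ref{hecke}. Since $\Theta$ commutes with $C$, the map $\Theta\otimes1$ is an algebra isomorphism from $\cH(R,L)\otimes KC\eps$ onto $KM_Y\eps$. Let $\Xi$ be its composite with the inverse of \eqref{map}. The element $b$ is fixed by $C$, so $b\otimes\eps$ is central in $KM_Y\eps$. It has the required properties, because $\tau_{M_Y}=\tau_R\otimes\tau_C$ on $KM_Y\eps$.
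\end{proof}

\begin{proof}[Proof of Theorem B]
The idempotents $t(\eps_Y)$ are orthogonal and have sum $e$. The units $t(m)$ span $eKAe$, and they permute these idempotents just as $M$ permutes the subgroups $Y$. Therefore
$$
eKAe\cong\prod_Y\operatorname{Mat}_{|M:M_Y|}\bigl(t(\eps_Y)\,eKAe\,t(\eps_Y)\bigr),
$$
with $Y$ running over the cocyclic subgroups of $T$ up to $M$-conjugacy. Theorem \ref{corner} and \eqref{clifford} now give $eKAe\cong KM$.

The algebra $eKAe$ is Morita equivalent to the direct factor $KAeKA$ of $KA$. So we obtain a Galois-equivariant bijection $\chi\mapsto\psi$ from the $\chi\in\Irr(A)$ with $\chi(e)\neq0$ to $\Irr(M)$. It preserves Hasse invariants, and $\psi(1)=\chi(e)$.

The two trace forms are
$$
\tau=\sum_\chi\frac{|U|\chi(1)}{|A|}\,\chi,\qquad \tau_M=\sum_\psi\frac{\psi(1)}{|M|}\,\psi .
$$
The weights do not change when we pass to a corner algebra. Since $|U|$ is a power of $q$, Theorem \ref{corner} shows that
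$$
\frac{\chi(1)}{\psi(1)}\in|A:M|\,(1+p\Z_p).
$$
For $\chi=1_A$ we have $\psi(1)=1$. Hence $|A:M|\in1+p\Z_p$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem A]
We are in the setup of \S\ref{setup}, with $A/X$ being $p$-solvable. By Lemma \ref{sylow} there is $P\in\Syl_p(A)$ with $\bN_A(P)\leq M$.

The bijection of Theorem B preserves types and the $p$-parts of degrees. So $\cT(M)$ is a submultiset of $\cT(A)$. By Theorem \ref{known}(a), both have $|\Irr_{p'}(\bN_A(P))|$ elements. Hence $\cT(A)=\cT(M)$.

Now let $Y\leq T$ be cocyclic and let $Y\leq Y'\leq T$. By Lemma \ref{stab}, the image of $R_Y$ in $M_Y/Y'$ is a normal subgroup which is a Weyl group. Its reflections are permuted by $M_Y$, and the quotient by it is $p$-solvable. So Turull's conjecture holds for $M_Y/Y'$ by Theorem C, and then for $M$ by Lemma \ref{reduce}. We conclude that
$$
\cT(A)=\cT(M)=\cT(\bN_M(P))=\cT(\bN_A(P)).\qedhere
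$$
\end{proof}

\end{document}
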